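# THREE-DIMENSIONAL LIOUVILLIAN MAPS WITH AND WITHOUT INVARIANT LINES

Claude

*Autonomous unpublished manuscript*

**Abstract.** Invariant lines have been conjectured to organize three-dimensional volume-preserving (Liouvillian) maps in the way that periodic orbits organize area-preserving ones. We prove that for a generic smooth map every quasiperiodic invariant surface is a limit of hyperbolic invariant lines. Our main result is that genericity cannot be dropped, even for real-analytic maps arbitrarily close to integrable ones. For a residual set of analytic frequency curves, and for the integrable ABC map at a residual set of amplitudes, we construct a Liouvillian perturbation that is analytic in all variables and in its strength $\epsilon$. For $\epsilon\neq0$ it has no invariant line and no periodic point.

Pacs: 05.45.-a

## 1. Introduction

A passive scalar carried by an incompressible flow obeys
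$$\dot{\mathbf r}=\mathbf u(\mathbf r,t),\qquad \nabla\cdot\mathbf u=0. \tag{1}$$
If the flow is periodic in time, the motion is described by a stroboscopic map that preserves area or volume.

In two dimensions the nearly integrable regime is governed by two theorems. The KAM theorem preserves most invariant circles of a twist map. The Poincaré–Birkhoff theorem shows that each resonant circle leaves periodic orbits behind, whatever the perturbation.

In three dimensions the corresponding systems are the Liouvillian maps with two angles and one action. The KAM theorem was extended to them by Cheng and Sun [1] and by Xia [2]. A resonant surface is now filled with invariant lines. Feingold, Kadanoff and Piro [3], and Cartwright, Feingold and Piro [4], proposed that these lines take over the role of periodic orbits. In the picture of Ref. [4], finitely many lines survive from each resonant surface, KAM surfaces can be approximated by lines, and the destruction of a line at a strong resonance is accompanied by the birth of another. The evidence there is perturbative and numerical, and concerns the ABC map.

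The closest rigorous result known to us is that of Cheng and Sun [5]. They used a normal form to show that periodically invariant curves survive a perturbation in the generic case. Dullin and Meiss later reduced the motion near a resonance to an averaged area-preserving map [6], and studied the bifurcations of invariant circles in a quadratic family [7]. These works do not say whether lines must survive every perturbation, or whether they approximate all the KAM surfaces of a given map.

We answer both questions. The approximation property holds for a residual set of smooth maps. On the other hand, every analytic integrable one-action map is a limit of analytic Liouvillian maps with no invariant line at all. The Poincaré–Birkhoff theorem therefore has no unconditional analogue for lines.

The construction uses the approximation by conjugation method of Anosov and Katok [8]. Exotic analytic maps of a single torus go back to Furstenberg [9], and have been built by this method in Refs. [10,11]. Farré and Fayad [12] applied it to analytic Hamiltonians. Our difficulty is to treat all values of the action at once, analytically, while the frequency moves along a curve through a dense set of resonances. The conjugacies we need have poles near the real axis, which is the standard obstacle to the method in the analytic class [13]. We place the poles at complex resonances, where they cancel from the conjugated map, and then glue the local modification to the old map. The gluing lemma is a fibred form of the splitting lemmas of Cartan and Forstnerič [14]. It is related in spirit to Berger's deformation of complex structures [15].

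Sec. 2 states the results, verifies their hypotheses and proves the generic statement. Sec. 3 constructs the maps without lines. Sec. 4 describes what remains open.

## 2. One-action maps and their invariant lines

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$. The integrable one-action maps of $\mathbb T^3$ are
$$L_0(\theta,z)=(\theta+\omega(z),\,z),\qquad \theta\in\mathbb T^2,\ z\in\mathbb T. \tag{2}$$
The integrable limit of the ABC map of Ref. [4] has the frequency curve
$$\omega_A(z)=A(\sin z,\cos z). \tag{3}$$
By an *invariant line* we mean a simple closed curve that is mapped onto itself by some iterate of the map. No smoothness is required.

We use Euclidean norms and the strips
$$S_\sigma=\{\theta\in\mathbb C^2:|\mathrm{Im}\,\theta|<\sigma\},\qquad Z=\{z\in\mathbb C/2\pi\mathbb Z:|\mathrm{Im}\,z|<r\},$$
where $r>0$ is arbitrary and fixed. We also put $\Delta=\{\epsilon\in\mathbb C:|\epsilon|<2\}$. A holomorphic map is *real* if it is real for real arguments, and *periodic* if it is $2\pi$-periodic in both angles. Let $\mathcal H$ be the Banach space of bounded real holomorphic maps $\omega:Z\to\mathbb C^2$.

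A vector $l\in\mathbb Z^2\setminus\{0\}$ is *resonant* at $z\in Z$ if $l\cdot\omega(z)\in2\pi\mathbb Z$. In that case we also call $z$ resonant. Notice that $z$ may be complex. We impose three conditions on $\omega$:

- **(R1)** No real $z$ has two linearly independent resonant vectors. Equivalently, $\omega(z)\notin2\pi\mathbb Q^2$ for real $z$.
- **(R2)** If $l$ is resonant at a real $z$, then $l\cdot\omega'(z)\ne0$.
- **(R3)** For every real resonant $z_0$ and every $N\ge1$, some $k\in\mathbb Z^2\setminus\{0\}$ is resonant at a nonreal point $w$ with $|w-z_0|<e^{-N|k|}$.

Condition (R2) is the twist condition at each resonance. Condition (R3) says that real resonances are very well approximated by complex ones.

**Theorem 1.** *Let $\omega\in\mathcal H$ satisfy (R1)–(R3). There is a real periodic holomorphic map $P:S_r\times Z\times\Delta\to\mathbb C^2$, with $|P|\le1$, such that*
$$L_\epsilon(\theta,z)=\big(\theta+\omega(z)+\epsilon P(\theta,z,\epsilon),\ z\big) \tag{4}$$
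*is a volume-preserving diffeomorphism of $\mathbb T^3$ for $-1\le\epsilon\le1$. If moreover $\epsilon\neq0$, then on every torus $z=\mathrm{const}$ the map $L_\epsilon$ is minimal and uniquely ergodic, with rotation vector $\omega(z)$. In particular it has no invariant line and no periodic point.*

**Proposition 2.** *Conditions (R1)–(R3) hold on a residual subset of $\mathcal H$. They hold for $\omega_A$ for a residual set of $A>0$.*

Hence every analytic map of the form (2), including the integrable ABC map at any amplitude, is an analytic limit of Liouvillian maps without lines. The curve (3) has nonzero curvature, so the KAM theorem applies to these perturbations. None of their KAM surfaces can be approximated by lines.

For the positive result, let $\mathcal V$ be the space of $C^\infty$ volume-preserving diffeomorphisms of $\mathbb T^3$ that are homotopic to the identity and have a lift with zero mean $z$-displacement. This is the usual zero-flux condition. With the $C^\infty$ topology, $\mathcal V$ is a Baire space. A *quasiperiodic surface* is a smoothly embedded invariant 2-torus on which the map is smoothly conjugate to a minimal translation. KAM surfaces and KAM tubes are examples. A *hyperbolic line* is a normally hyperbolic invariant $C^1$ circle.

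**Theorem 3.** *For a residual set of $L\in\mathcal V$, every quasiperiodic surface of $L$ is a Hausdorff limit of hyperbolic lines of $L$.*

No twist, Diophantine condition or closeness to integrability is assumed here. We prove Proposition 2 and Theorem 3 now, and Theorem 1 in Sec. 3.

*Proof of Proposition 2.* We begin with $\omega_A$. If $(A/2\pi)^2$ is irrational, (R1) is clear. Condition (R2) also holds, since a tangency would give $A|l|\in2\pi\mathbb Z$.

Fix $l\neq0$, $n\in\mathbb Z$ and $N$. For $A>2\pi|n|/|l|$, the equation $l\cdot\omega_A(z)=2\pi n$ has two continuous branches of real solutions. Let $z(A)$ be one of them. By Hurwitz's theorem, the set of $A$ for which (R3) holds at $z(A)$ with this $N$ is open. By Baire's theorem it suffices to show that this set is dense in the range of $A$ considered.

As $A$ varies, the point $\omega_A(z(A))$ moves along the line $l\cdot\omega=2\pi n$, on which the points of $2\pi\mathbb Q^2$ are dense. So for a dense set of $A_*$, with $z_*=z(A_*)$, we have $\omega_{A_*}(z_*)=2\pi j/q$ for some $j\in\mathbb Z^2\setminus\{0\}$ and $q\in\mathbb N$. For $k=qj$,
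$$k\cdot\omega_A(z)=2\pi|j|^2\,\frac{A}{A_*}\cos(z-z_*).$$
If $A<A_*$, then $k$ is resonant at $w=z_*+i\,\mathrm{arccosh}(A_*/A)$. As $A\uparrow A_*$, we have $|w-z(A)|\to0$ while $k$ stays fixed. This proves density.

In $\mathcal H$, conditions (R1) and (R2) are countable intersections of open dense conditions, as one sees by adding constants to $\omega$ and using Sard's theorem. Fix $l,n,N$, and consider the curves for which the real solutions of $l\cdot\omega=2\pi n$ are simple. These solutions are finite in number and move continuously. The requirement in (R3) is open at each of them, so it suffices to achieve it at one solution $z_0$ by an arbitrarily small change of $\omega$.

Add a small trigonometric polynomial, keeping $l\cdot\omega(z_0)=2\pi n$, so that $\omega(z_0)\in2\pi\mathbb Q^2$, $\omega'(z_0)\in\mathbb Q^2$, and $\omega''(z_0)$ is not parallel to $\omega'(z_0)$. Choose a nonzero integer vector $k\perp\omega'(z_0)$ with $k\cdot\omega(z_0)=2\pi n'$, where $n'\in\mathbb Z$. Then $k\cdot\omega-2\pi n'$ has a zero of order exactly two at $z_0$, and $k$ is not parallel to $l$. Adding the constant $t\,l^\perp$ to $\omega$ does not change $l\cdot\omega$. For the right sign of $t$, it splits the double zero into a nonreal pair, which tends to $z_0$ as $t\to0$. ∎

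*Proof of Theorem 3.* We first show that if $T$ is a quasiperiodic surface of $L\in\mathcal V$, then an arbitrarily small perturbation in $\mathcal V$ creates a hyperbolic line arbitrarily close to $T$ in the Hausdorff distance.

Choose coordinates $(\theta,\xi)$ near $T=\{\xi=0\}$ in which $L|_T$ is the translation by a vector $\omega_0$ and the volume is $d\theta_1d\theta_2d\xi$. To obtain the second property, replace any normal coordinate by the integral of the volume density along it. Volume preservation gives
$$L(\theta,\xi)=(\theta+\omega_0+\xi F(\theta),\ \xi)+O(\xi^2).$$
Let $\chi_0,\chi_1$ be functions of $\xi$ with small support and zero integral, equal to $1$ and $\xi$ respectively near $0$. Choose $\omega_1=te$ close to $\omega_0$, where $e\in\mathbb Z^2$ is primitive and long and $t/2\pi$ is Diophantine. Such vectors are dense.

Compose $L$ with the shear
$$\theta\mapsto\theta+\chi_0(\xi)(\omega_1-\omega_0)+\chi_1(\xi)F_0,$$
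where $F_0$ is a small constant vector. The circle $\Gamma=\{(\tau e,0):\tau\in\mathbb T\}$ is now invariant, with motion $\tau\mapsto\tau+t$. It is close to $T$ because $e$ is long. Put $\psi=e^\perp\cdot\theta$. On the normal components $(\delta\psi,\delta\xi)$ along $\Gamma$, the derivative is
$$\begin{pmatrix}1&f(\tau)\\0&1\end{pmatrix},\qquad f(\tau)=e^\perp\cdot(F(\tau e)+F_0).$$
Choose $F_0$ so that the mean $\bar f$ of $f$ is nonzero.

Complete $\psi$ to a unimodular pair of angles. Compose further with the time-$\lambda$ map of the field $\chi_0\sin\psi\,\partial_\xi+\chi_0'\cos\psi\,\partial_\psi$, where $\lambda\bar f>0$. Near $T$ this map is $\xi\mapsto\xi+\lambda\sin\psi$, so it fixes $\Gamma$ pointwise. Both perturbations are flows of fields whose contraction with the volume form is the differential of a compactly supported 1-form. They therefore preserve volume and have zero mean displacement, so we remain in $\mathcal V$.

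Since $t/2\pi$ is Diophantine, the equation $c(\tau+t)-c(\tau)=f(\tau)-\bar f$ has a smooth solution. In the components $(\delta\psi-c\,\delta\xi,\ |\lambda|^{-1/2}\delta\xi)$, the normal derivative becomes
$$I+|\lambda|^{1/2}\begin{pmatrix}0&\bar f\\ \operatorname{sgn}\lambda&0\end{pmatrix}+O(\lambda),$$
uniformly in $\tau$. The constant matrix has eigenvalues $\pm|\bar f|^{1/2}$. For small $\lambda$, cones around its eigendirections show that the normal derivative is uniformly hyperbolic. The motion along $\Gamma$ is an isometry, so $\Gamma$ is a hyperbolic line.

We finish with the category argument familiar from Pugh's general density theorem [16]. Let $\{\mathcal U_i\}$ be a countable base for the Hausdorff topology on compact subsets of $\mathbb T^3$. Let $O_i\subset\mathcal V$ be the set of maps having a hyperbolic line in $\mathcal U_i$. Compact normally hyperbolic manifolds persist, and move continuously, under $C^1$-small perturbations [17]. Thus $O_i$ is open and $\partial O_i$ is nowhere dense.

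Let $L$ lie in no $\partial O_i$, and let $T\in\mathcal U_i$ be a quasiperiodic surface of $L$. The perturbation above shows that $L\in\overline{O_i}$. Hence $L\in O_i$, as required. ∎

## 3. Removal of the invariant lines

From now on $\omega$ satisfies (R1)–(R3). We regard $z$ and $\epsilon$ as parameters, so compositions, inverses and derivatives refer to $\theta$ only. We write $R$ for the translation by $\omega(z)$. The map in Theorem 1 will be a limit of families that are conjugate to $R$ for real $z$, and whose lines wind more and more evenly over the tori.

### Linearizable families

Put $\Sigma=r+\sup_Z|\mathrm{Im}\,\omega|+2$, and let $0<s\le1$. We call
$$g_{z,\epsilon}(\theta)=\theta+\omega(z)+u(\theta,z,\epsilon)$$
*linearizable with margin $s$* if the following hold.

(i) The map $u$ is real, periodic and holomorphic on $S_{r+s}\times Z\times\Delta$. It vanishes at $\epsilon=0$, and $\sup|u|<1$.

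(ii) Every real $z_0$ has a complex neighbourhood $U$ with a real holomorphic map $K$ on $S_{\Sigma+s}\times U\times\Delta$ such that $K-\mathrm{id}$ is bounded and periodic, $\det DK=1$, and $K\circ g=R\circ K$ for real arguments.

The family $R$ itself is linearizable. In general, (i) shows that $g$ maps $S_{r+s}$ into $S_\Sigma$. For real parameters, $K$ is a local diffeomorphism of $\mathbb T^2$ homotopic to the identity, hence a diffeomorphism. So $g$ is an area-preserving diffeomorphism. Since $u=(K-\mathrm{id})-(K-\mathrm{id})\circ g$, the mean of $u$ over $\mathbb T^2$ is zero.

For a homeomorphism $f$ of $\mathbb T^2$ and a continuous function $\Phi$, set
$$B(f,\Phi)=\lim_{n\to\infty}\frac1n\max_\theta\Big|\sum_{j=0}^{n-1}\Phi(f^j\theta)\Big|.$$
By subadditivity the limit is an infimum, so $B$ is upper semicontinuous in $f$. As a function of $\Phi$ it is a seminorm bounded by $\max|\Phi|$, and $B(HfH^{-1},\Phi)=B(f,\Phi\circ H)$. For $l\ne0$, the value $B(R,e^{il\cdot\theta})$ is $1$ if $l$ is resonant and $0$ otherwise.

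Fix for the moment a nonconstant character $\Phi$ of $\mathbb T^2$ and a number $\epsilon_0\in(0,1)$. For real $z$ put
$$b_g(z)=\sup\{B(g_{z,\epsilon},\Phi):\epsilon\in\mathbb R,\ \epsilon_0\le|\epsilon|\le1\}.$$
Let $g$ be linearizable, and let $I\subset U$ be a compact real interval around $z_0$. For $z\in I$ and $-1\le\epsilon\le1$, the functions $\Phi\circ K^{-1}$ are equicontinuous and have zero mean. Taking Fejér means, we find for each $\kappa>0$ a number $\Lambda$ such that
$$\Big|\Phi\circ K^{-1}-\sum_{0<|l|\le\Lambda}c_l(z,\epsilon)e^{il\cdot\theta}\Big|\le\frac\kappa3,\qquad|c_l|\le1. \tag{5}$$
Hence $b_g(z)\le\kappa$ unless some $l$ with $|l|\le\Lambda$ is resonant at $z$. By (R2) and compactness:

$(\ast)$ *For each $\kappa>0$, the set $\{z\in\mathbb T:b_g(z)>\kappa\}$ is finite and consists of resonant points.*

We shall remove these points one at a time.

### The gluing lemma

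Given a real $z_0$, use the coordinate $\zeta=\tan\frac12(z-z_0)$, which embeds $\mathbb C/2\pi\mathbb Z$ in the Riemann sphere. For $0<\rho<1/2$ put
$$D=\{|\zeta|<2\rho\},\qquad D'=\{|\zeta|>\rho\}\cup\{\infty\},\qquad\mathcal A=D\cap D'.$$

**Lemma 4.** *Let $0<\sigma'<\sigma$. Let $\gamma=\mathrm{id}+c$, where $c$ is real, periodic and holomorphic on $S_\sigma\times\mathcal A\times\Delta$ and vanishes at $\epsilon=0$. Assume $\det D\gamma=1$.*

*If $\|c\|=\sup|c|$ is small enough, there are real holomorphic maps $\alpha$ on $S_{\sigma'}\times D'\times\Delta$ and $\beta$ on $S_{\sigma'}\times D\times\Delta$ such that*
$$\alpha=\beta\circ\gamma\ \text{ over }\mathcal A,\qquad\det D\alpha=\det D\beta=1.$$
*The maps $\alpha-\mathrm{id}$ and $\beta-\mathrm{id}$ are periodic, vanish at $\epsilon=0$, and are bounded by $10\|c\|$.*

*Proof.* Split the Laurent series in $\zeta$ as $c=c^+-c^-$, with $c^+$ holomorphic on $D'$ and zero at $\infty$, and $c^-$ holomorphic on $D$. Cauchy's formula gives $|c^-|\le4\|c\|$ for $|\zeta|\le3\rho/2$, and $|c^+|\le2\|c\|$ for $|\zeta|\ge3\rho/2$. Using $c=c^+-c^-$ elsewhere, we get $\|c^\pm\|\le5\|c\|$.

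Set $\alpha_0=\mathrm{id}+c^+$, $\beta_0=\mathrm{id}+c^-$ and $\gamma_1=\beta_0\gamma\alpha_0^{-1}$. Then
$$\gamma_1-\mathrm{id}=(c^-\circ\gamma-c^-)\circ\alpha_0^{-1}.$$
Let $0<d<\sigma$, and suppose $\|c\|/d$ is below a small absolute constant. By the contraction principle, $\alpha_0^{-1}$ exists on $S_{\sigma-d}$ and is within $5\|c\|$ of the identity. Cauchy's estimate then bounds $\gamma_1-\mathrm{id}$ on this strip by $C\|c\|^2/d$.

Repeat this step with losses $d_j=2^{-j-2}(\sigma-\sigma')$, obtaining maps $\gamma_j,\alpha_j,\beta_j$. The errors $e_j=\sup|\gamma_j-\mathrm{id}|$ satisfy $e_{j+1}\le Ce_j^2/d_j$. Hence $e_j\le4^{-j}e_0$ if $e_0=\|c\|$ is small. The products $\alpha_j\cdots\alpha_0$ and $\beta_j\cdots\beta_0$ therefore converge uniformly on a strip slightly wider than $S_{\sigma'}$. Their limits $\alpha,\beta$ are within $10e_0$ of the identity. Passing to the limit in
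$$\gamma_{j+1}\,\alpha_j\cdots\alpha_0=\beta_j\cdots\beta_0\,\gamma$$
gives $\alpha=\beta\gamma$. Each step preserves reality, periodicity and the condition at $\epsilon=0$.

Area preservation follows from Liouville's theorem. Fix a real $\theta$ and any $\epsilon$. Since $\alpha^{-1}=\gamma^{-1}\beta^{-1}$, the functions $\det D\alpha^{-1}(\theta)$ and $\det D\beta^{-1}(\theta)$ of $\zeta$ agree on $\mathcal A$. Together they define a holomorphic function on the sphere. It equals $1$ at $\infty$, where $\alpha=\mathrm{id}$, so it is identically $1$. The conclusion extends to complex $\theta$ by analyticity. ∎

### Treatment of one resonance

**Lemma 5.** *Let $g$ be linearizable with margin $s$, let $z_0$ be real and resonant, and let $0<s'<s$ and $\kappa>0$. There is a linearizable $\tilde g$ with margin $s'$ such that $|\tilde g-g|\le\kappa$ on $S_{r+s'}\times Z\times\Delta$, and*
$$b_{\tilde g}(z_0)\le\kappa,\qquad b_{\tilde g}(z)\le b_g(z)+\kappa\quad\text{for all real }z.$$

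*Proof.* **Step 1: constants.** Take $U,K,I,\Lambda$ as in Eq. (5). Let $n_\Lambda$ be the number of integer vectors with $0<|l|\le\Lambda$, and put $\delta=\kappa/(3n_\Lambda)$. Choose $\rho$ so small that:

- $\overline D\subset U\cap Z$;
- the real points of $D$ lie in $I$;
- no $l$ with $|l|\le\Lambda$ is resonant at a real point of $D$ other than $z_0$.

By (R2) we have $\omega'(z_0)\neq0$, and we can fix $M>0$ such that
$$\epsilon_0M\,\frac{|l\cdot\omega'(z_0)|}{|\omega'(z_0)|}>2\delta^{-3}\quad\text{whenever $|l|\le\Lambda$ and $l$ is resonant at }z_0. \tag{6}$$

For each $N$ take $k,w$ from (R3), and put $\mu=|w-z_0|$. Limits below are as $N\to\infty$, and constants $C$ do not depend on $N$. Notice that $\mu e^{C|k|}\to0$ for every $C$. On $D$ define
$$\varphi(z)=k\cdot(\omega(z)-\omega(w)),\qquad a(z)=\frac{M\mu^2}{(z-w)(z-\bar w)}.$$
Both functions are real, and $a(z_0)=M$. Moreover $\varphi\equiv k\cdot\omega\pmod{2\pi}$, and $\varphi$ vanishes at $w$ and $\bar w$. The maximum principle shows that $\varphi(z)/[(z-w)(z-\bar w)]$ is $O(|k|)$ on $D$. It follows that
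$$|a\varphi|\le C|k|\mu^2\ \text{ on }D,\qquad|k\cdot\omega'(z_0)|=|\varphi'(z_0)|\le C|k|\mu. \tag{7}$$
By the second estimate, we can choose a unit vector $v\perp k$ with $v\to\omega'(z_0)/|\omega'(z_0)|$.

**Step 2: a large conjugacy with a small effect.** Consider the divergence-free fields
$$X=\epsilon a\,\sin\!\big(k\cdot\theta-\tfrac12\varphi\big)\,v,\qquad Y=2\epsilon a\,\sin\!\big(\tfrac12\varphi\big)\cos(k\cdot\theta)\,v.$$
As $k\cdot v=0$, their time-one maps are the shears $h=\mathrm{id}+X$ and $\mathrm{id}+Y$, and $h^{-1}=\mathrm{id}-X$. The identity
$$\sin(k\cdot\theta+\tfrac12\varphi)-\sin(k\cdot\theta-\tfrac12\varphi)=2\sin(\tfrac12\varphi)\cos(k\cdot\theta)$$
gives
$$hRh^{-1}=R\circ(\mathrm{id}+Y). \tag{8}$$
The field $X$ is large near $z_0$ and has poles at $w$ and $\bar w$. In $Y$ these poles cancel. On any fixed strip in $\theta$, both $X$ over $\mathcal A$ and $Y$ over all of $D$ are $O(\mu^2e^{C|k|})$, by the definition of $a$ and Eq. (7). Thus both tend to zero.

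Pull the fields back by $K$, obtaining $(DK)^{-1}X\circ K$ and $(DK)^{-1}Y\circ K$. They are divergence-free because $\det DK=1$. The map $K$ sends $S_{\Sigma+s}$ into a fixed strip, and $(DK)^{-1}$ is bounded on every narrower strip. Hence, on every strip narrower than $S_{\Sigma+s}$ and for large $N$, the pulled-back fields have holomorphic time-one maps $\gamma$ over $\mathcal A$ and $\eta$ over $D$. These are real, preserve area, equal the identity at $\epsilon=0$, and tend uniformly to the identity.

For real arguments, $\gamma=K^{-1}hK$ and $\eta=K^{-1}(\mathrm{id}+Y)K$. So Eq. (8) gives
$$g\eta=K^{-1}hRh^{-1}K\ \text{ over }D,\qquad\gamma g\gamma^{-1}=g\eta\ \text{ over }\mathcal A, \tag{9}$$
for real arguments.

**Step 3: gluing.** Apply Lemma 4 to $\gamma$ with $\Sigma+s'<\sigma'<\sigma<\Sigma+s$, and define
$$\tilde g=\begin{cases}\alpha\,g\,\alpha^{-1}&\text{over }D'\cap Z,\\ \beta\,g\,\eta\,\beta^{-1}&\text{over }D.\end{cases}$$
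Since $g(S_{r+s})\subset S_\Sigma$, both expressions are holomorphic for $\theta\in S_{r+s'}$ when $N$ is large. Over $\mathcal A$ they agree for real arguments, by Eq. (9) and $\alpha=\beta\gamma$. They therefore agree on the connected set $S_{r+s'}\times\mathcal A\times\Delta$.

Thus $\tilde g$ is holomorphic on $S_{r+s'}\times Z\times\Delta$. It tends to $g$ uniformly there, because $\alpha,\beta,\eta\to\mathrm{id}$ and $Dg$ is bounded on narrower strips. In particular (i) holds for large $N$.

Property (ii) also holds. Near a real point of $D'$, use $K'\alpha^{-1}$, where $K'$ linearizes $g$ near that point. Near a real point of $D$, use $h^{-1}K\beta^{-1}$ on a neighbourhood whose closure avoids $w$ and $\bar w$. This is possible because $w$ is nonreal. Both maps are defined on $S_{\Sigma+s'}$, since $h^{-1}$ is entire in $\theta$.

**Step 4: averages.** For real $z\notin D$ we have, uniformly in $z$,
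$$b_{\tilde g}(z)\le b_g(z)+\sup|\Phi\circ\alpha-\Phi|=b_g(z)+o(1).$$
For real $z\in D$, Eqs. (5) and (9) give
$$B(\tilde g,\Phi)=B(R,\Phi\circ\beta K^{-1}h)\le o(1)+\frac\kappa3+\sum_{0<|l|\le\Lambda}B(R,e^{il\cdot h}).$$
It remains to prove that, for large $N$,
$$B(R,e^{il\cdot h})\le\delta \tag{10}$$
for all real $z\in D$, all real $\epsilon$ with $\epsilon_0\le|\epsilon|\le1$, and all $0<|l|\le\Lambda$. This gives $b_{\tilde g}\le\kappa$ at every real point of $D$, and with it the lemma.

Put $t=\epsilon\,a(z)\,l\cdot v$ and expand in Bessel functions:
$$e^{il\cdot h(\theta)}=\sum_{p\in\mathbb Z}J_p(t)\,e^{-ip\varphi/2}\,e^{i(l+pk)\cdot\theta}.$$
The series converges absolutely. If $l$ is parallel to $k$, then $t=0$ and only $p=0$ contributes. Otherwise the vectors $l+pk$ are pairwise independent, and by (R1) at most one of them is resonant at $z$. In either case the left side of Eq. (10) is zero, or it equals $|J_p(t)|$ for some $p$ with
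$$l\cdot\omega(z)+p\,\varphi(z)\in2\pi\mathbb Z. \tag{11}$$

We use two bounds, valid for real $t\neq0$:
$$|J_p(t)|\le|t|^{-1/3}\ \text{ for all }p\in\mathbb Z,\qquad|J_p(t)|\le|t|/|p|\ \text{ for }p\neq0.$$
The first is Landau's [18], and the second is an integration by parts in Bessel's integral. The second also holds at $t=0$.

Suppose Eq. (10) fails along a sequence $N\to\infty$, at points $(z,\epsilon)$ depending on $N$. Then $|t|<\delta^{-3}$ and $|p|<\delta^{-4}$. Passing to a subsequence, we may take $l$ and $p$ fixed. We claim that $l$ is resonant at $z_0$ and that $a(z)\to M$.

If $p=0$, Eq. (11) and the choice of $\rho$ force $z=z_0$, and the claim follows.

If $p\neq0$, then $|t|>\delta$, so
$$a(z)=\frac{M\mu^2}{|z-w|^2}>\frac\delta\Lambda.$$
Hence $z\to z_0$, and by Eq. (7), $\varphi(z)=O(|k|\mu^2)=o(\mu)$. Taking the limit in Eq. (11) shows that $l$ is resonant at $z_0$. For large $N$ we then have
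$$l\cdot(\omega(z)-\omega(z_0))=-p\,\varphi(z)=o(\mu).$$
By (R2), $z-z_0=o(\mu)$. So $|z-w|/\mu\to1$, which proves the claim.

The claim, Eq. (6) and the convergence of $v$ give $|t|>\delta^{-3}$ for large $N$. This contradiction proves Eq. (10). ∎

### Proof of Theorem 1

For a nonconstant character $\Phi$ and an integer $n\ge2$, consider the property
$$B(g_{z,\epsilon},\Phi)<1/n\quad\text{for all real $z$ and all real $\epsilon$ with }1/n\le|\epsilon|\le1. \tag{12}$$
By upper semicontinuity and compactness, it is open under uniform perturbations of the family $g$.

Any linearizable $g$ can be made to satisfy Eq. (12) by an arbitrarily small change, with an arbitrarily small loss of margin. Indeed, take $\epsilon_0=1/n$. By $(\ast)$, the inequality $b_g>1/(4n)$ holds only at finitely many resonant points $z_1,\dots,z_m$. Apply Lemma 5 at these points in turn, with $\kappa$ as small as we like and $m\kappa\le1/(4n)$. The resulting family has $b\le1/(2n)$ everywhere.

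Now enumerate the pairs $(\Phi,n)$ and treat them successively, starting from $g=R$. Choose the changes so small that their sum is less than $1$, and so that each property (12), once achieved, also holds for the limit. The families then converge uniformly on $S_r\times Z\times\Delta$ to $g=\theta+\omega+u$. Here $|u|\le1$ and $u=0$ at $\epsilon=0$. By Schwarz's lemma, $u=\epsilon P$ with $|P|\le1$.

For real parameters the derivatives converge too. So $g_{z,\epsilon}$ has Jacobian $1$, and it is a diffeomorphism because it is homotopic to the identity. Thus Eq. (4) defines a volume-preserving diffeomorphism. The mean of $u$ on each torus is still zero.

Let $z$ be real and $0<|\epsilon|\le1$. By Eq. (12), $B(g_{z,\epsilon},\Phi)=0$ for every nonconstant character. Hence the Birkhoff averages of every continuous function converge uniformly to its Lebesgue mean. So $g_{z,\epsilon}$ is uniquely ergodic. It is minimal because Lebesgue measure has full support. Averaging $u$ along orbits shows that every point has rotation vector $\omega(z)$.

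Finally, an invariant line together with its finitely many images would form a compact invariant set. By minimality this set would contain a whole torus $z=\mathrm{const}$. By Baire's theorem one of the curves would then contain a two-dimensional disc, which is impossible. Minimality also excludes periodic points. ∎

## 4. Concluding remarks

The role proposed for invariant lines in Ref. [4] is generic but not universal. For generic smooth maps, hyperbolic lines accumulate on every KAM surface and tube. Yet an analytic perturbation can destroy all lines at once, at resonances of every order, without creating any new line or periodic orbit. It can do so while the frequency curve is unchanged and crosses every resonance that it meets transversally. Some restriction, such as the genericity assumed in Ref. [5], is therefore unavoidable.

The maps of Theorem 1 conserve the action. The resonant surfaces remain, and it is the motion on them that loses its lines. In the plane such a perturbation would leave every periodic point in place. In three dimensions there is room for the lines to wind ever more densely and disappear in the limit.

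Several questions remain open. Condition (R3) is a strong approximation condition, and we do not know how far it can be weakened. Theorem 3 is proved only in the $C^\infty$ topology, and the motion on its lines need not be quasiperiodic. Finally, neither theorem decides whether lines accumulate on all the KAM surfaces of the particular trigonometric perturbation used in Ref. [4].
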